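\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HS}{\operatorname{HS}}

\begin{document}
\title[Admissible representations and fusion rules]{Admissible representations and fusion rules for the $C^*$-flow of $\mathrm{U}_q(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We solve Olshanski's classification problem for the infinite-dimensional quantum unitary group. At every non-zero inverse temperature, the irreducible admissible representations of its $C^*$-flow are parametrized by two eventually equal non-increasing integer sequences and two partitions, and every admissible factor representation is of type I. We then decompose the tensor product of two irreducible spherical representations, which answers a question of Ueda for $\mathrm{U}_q(\infty)$. The multiplicities are infinite products of Littlewood--Richardson coefficients, and the spectrum is purely discrete or purely continuous according as an explicit series converges or diverges.
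\end{abstract}

\tableofcontents

\section{Introduction}

The group $\mathrm{U}(\infty)=\varinjlim\mathrm{U}(N)$ is not of type I, so its representation theory has to begin with the choice of a class of representations. The first such class consisted of the finite factor representations, whose characters were found by Voiculescu \cite{Vo}. Olshanski \cite{Ol} recast them as the irreducible representations of $\mathrm{U}(\infty)\times\mathrm{U}(\infty)$ having a vector fixed by the diagonal. Tensor products lead out of this class of \emph{spherical} representations. He therefore enlarged it to the \emph{admissible} representations, in which the vectors fixed by the diagonal tail subgroups are dense, and he posed the problem of listing the irreducible ones for this and many other pairs of groups. The problem was solved by Okounkov \cite{Ok} for the infinite symmetric group and by Nessonov \cite{Ne} for several non-compact classical groups.

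The quantum theory started from Gorin's computation \cite{Go} of the boundary of the $q$-Gelfand--Tsetlin graph. Sato identified its points with the extreme quantized characters of $\mathrm{U}_q(\infty)$ \cite{Sa1}, defined tensor products of representations \cite{Sa2}, and determined the types of the resulting factors \cite{Sa3}. Ueda \cite{Ue1,Ue2} placed all this in a theory of spherical representations of $C^*$-flows and attached a spectral measure to each of them. He pointed out the lack of fusion rules, and asked after \cite[Theorem 8.5]{Ue1} for a description of tensor products in terms of spectral measures. To our knowledge this question has remained unanswered, and admissible representations of $\mathrm{U}_q(\infty)\times\mathrm{U}_q(\infty)$ have not been classified.

We settle both problems here. Let $\bS$ be the set of non-increasing sequences of integers, and write $\lambda\sim\lambda'$ when two of them differ in finitely many places. The irreducible spherical representations are indexed by $\bS$, and they extend to a family $H_{\lambda,\lambda'}$, $\lambda\sim\lambda'$. Theorem \ref{T6.1} says that the irreducible admissible representations are exactly
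\[
V^\vee_\tau\otimes\overline{V^\vee_{\tau'}}\otimes H_{\lambda,\lambda'},
\]
where $\tau,\tau'$ are arbitrary partitions and $V^\vee_\tau$ is a Schur power of the dual vector representation. Theorem \ref{T7.2} gives the fusion rule
\[
H_{\nu,\nu'}\otimes H_{\mu,\mu'}\cong\int^\oplus_{\bS}\ \bigoplus_{\lambda'\sim\lambda}H_{\lambda,\lambda'}^{\oplus\, c^{\lambda}_{\nu,\mu}c^{\lambda'}_{\nu',\mu'}}\ \mm_{\nu,\mu}(d\lambda)
\]
with explicit measures and multiplicities. The outcome is quite unlike the classical one, where a product of extreme characters is always extreme. In the quantum case this happens only when one factor is one-dimensional. The product may even have purely continuous spectrum of infinite multiplicity, and Theorem \ref{T8.1} tells exactly when the spectrum is continuous.

Two tools are used. The first is an asymptotic highest weight, together with the familiar passage to the top component for a Levi subalgebra. For the algebras at hand this passage turns out to be a Morita equivalence. The second is the kernel of the braiding with the vector representation, which is zero in finite rank but not in the limit. This kernel and the tensor product with the dual vector representation satisfy a Heisenberg relation of the kind studied by Khovanov \cite{Kh} and Licata--Savage \cite{LS}. At the level of crystals, such a relation between the vector representation of $\mathfrak{gl}_\infty$ and its dual was found by Kwon \cite{Kw}. Reducing an admissible representation to a spherical one by finitely many steps is in the spirit of \cite{Ol,Ok}.

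Our results hold at every inverse temperature $\beta\neq0$. We do not treat the tracial case $\beta=0$, nor tensor products whose second factor has $(\tau,\tau')\neq(\emptyset,\emptyset)$.

\section{General setup and notations}

\subsection{The flow}
Fix $0<q<1$ and $\beta>0$, and put $p:=e^{-\beta}$. Let $\bS_N$ be the set of non-increasing integer sequences of length $N$, and let $\epsilon_i$ be the $i$th unit vector. For a sequence $\lambda$ we write $\lambda_{\le k}$, $\lambda_{>k}$, $\lambda_I$ for the evident subsequences, and $|\lambda|_k:=\lambda_1+\dots+\lambda_k$.

The Hopf $*$-algebra $U_N=U_q(\mathfrak{gl}_N)$ has self-adjoint primitive weight operators $h_1,\dots,h_N$ and generators $E_i$ of weight $\epsilon_i-\epsilon_{i+1}$. With $K_i:=q^{(h_i-h_{i+1})/2}$ our conventions are
\[
[E_i,E_j^*]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q-q^{-1}},\qquad \Delta(E_i)=E_i\otimes K_i^{-1}+K_i\otimes E_i .
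\]
Its irreducible $*$-representations with integral weights are $L(\kappa)$, $\kappa\in\bS_N$. Their characters $s_\kappa$, branching rules and tensor product multiplicities $c^\kappa_{\nu,\mu}$ are those of $\mathrm{U}(N)$; see \cite{KS}. Let $A_N$ be the $W^*$-direct sum of the $B(L(\kappa))$, and let $A:=\varinjlim A_N$. Elements of $U_N$ are regarded as operators affiliated with $A_N$. An interval $I\subset[1,N]$ gives a subalgebra $A_I\subset A_N$, and $A_{>k}:=\varinjlim_N A_{(k,N]}$ is identified with $A$ by shifting indices.

Put $D_N:=\sum_{i\le N}(i-1)h_i$ and $\rho:=p^{D_N}$, and let $\alpha^t:=\varinjlim\operatorname{Ad}\exp(itD_N)$. Up to a change of time scale this is the scaling flow of $\mathrm{U}_q(\infty)$. The quantized characters are the locally normal $(\alpha^t,\beta)$-KMS states for $p=q^2$ or $p=q^{-2}$, depending on conventions. The automorphism $E_i\mapsto E_i^*$, $h_i\mapsto-h_i$ reverses both the flow and the coproduct, so assuming $\beta>0$ loses nothing.

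For $0<x<1$ and $\kappa\in\bS_N$ we have \cite[I.3]{Ma}
\begin{equation}\label{Eq2.1}
d_x(\kappa):=s_\kappa(1,x,\dots,x^{N-1})=x^{\sum_i(i-1)\kappa_i}\prod_{i<j}\frac{1-x^{\kappa_i-\kappa_j+j-i}}{1-x^{j-i}} .
\end{equation}
The product of the numerators involving a given index lies between $\prod_{m\ge1}(1-x^m)^2$ and $1$. Hence there is a constant $C=C(x)$ with
\begin{equation}\label{Eq2.2}
C^{-1}x^a\le\frac{d_x(\kappa+\epsilon_a)}{d_x(\kappa)}\le Cx^a\qquad\text{whenever }\kappa,\kappa+\epsilon_a\in\bS_N .
\end{equation}

\subsection{Modules, bimodules and signatures}
A \emph{module} is a locally normal unital $*$-representation of $A$. A \emph{bimodule} is a locally bi-normal unital $*$-representation of $A\otimes_{\max}A^{\mathrm{op}}$, written $a\xi b$. The symbol $\Hom$ refers to bounded intertwiners. Tensor products are formed with $\Delta$, on both sides in the case of bimodules. A module is also regarded as a bimodule with trivial right action. The conjugate $\overline H$ of a bimodule is given by $a\bar\xi b=\overline{b^*\xi a^*}$, and conjugation turns each statement about left actions into its \emph{mirror image} about right actions.

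The module $V$ has an orthonormal basis $v_i$ of weights $\epsilon_i$, with $E_iv_{i+1}=v_i$. The module $V^\vee$ has an orthonormal basis $v_i^\vee$ of weights $-\epsilon_i$, with $E_iv^\vee_i=-v^\vee_{i+1}$. We write $V_I$, $V_I^\vee$ for the spans of the basis vectors with $i\in I$. The vectors
\begin{equation}\label{Eq2.3}
\sum_{i\le N}q^i\,v_i\otimes v_i^\vee,\qquad\sum_{i\le N}q^{-i}\,v_i^\vee\otimes v_i
\end{equation}
are $U_N$-invariant. The first converges as $N\to\infty$ to an invariant vector $\Upsilon\in V\otimes V^\vee$. The second, once normalized, tends weakly to $0$. By Schur--Weyl duality \cite{Ji}, $(V^\vee)^{\otimes m}$ is a finite direct sum of mutually inequivalent irreducible modules $V^\vee_\tau$, $\tau\vdash m$, each taken with a positive multiplicity, and $\dim\End((V^\vee)^{\otimes m})=m!$.

Let $\Lambda_i(N)$ be the central operator of $A_N$ that equals $\kappa_i$ on $L(\kappa)$. All these operators commute, and $\Lambda_i(N)\le\Lambda_i(N+1)$ by interlacing. Thus, on any module, the limits
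\[
\Lambda_i:=\lim_{N\to\infty}\Lambda_i(N)\in\mathbb{Z}\cup\{+\infty\}
\]
exist, and their spectral projections are central in the von Neumann algebra generated by $A$. We call $\Lambda=(\Lambda_i)$ the \emph{signature}. It is \emph{finite} if $\Lambda_1<\infty$, and \emph{constant} if it is a scalar element of $\bS$. A bimodule has a left and a right signature.

\subsection{Spherical vectors}
Over $A_I$, with $I$ finite, a bimodule is a direct sum of Hilbert--Schmidt spaces $\HS(L(\kappa'),L(\kappa))$. A vector $\xi$ is \emph{$I$-spherical} if $a\xi=\xi\rho^{-1/2}a\rho^{1/2}$ for all $a\in A_I$ supported on finitely many blocks. Equivalently, each isotypic component of $\xi$ is a multiple of the unit vector $\xi_\kappa:=d_p(\kappa)^{-1/2}\rho^{1/2}$ in a copy of $\HS(L(\kappa))$. We call $\xi$ \emph{$n$-spherical} if it is $(n,N]$-spherical for every $N$, and \emph{spherical} if it is $0$-spherical. The last notion is that of an $(\alpha^t,\beta)$-spherical vector in \cite{Ue1}.

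The link of our flow is Gorin's, with parameter $p$, after the reflection $\kappa\mapsto(-\kappa_N,\dots,-\kappa_1)$. The main theorems of \cite{Go}, combined with \cite[Theorems 5.7, 6.1, 8.4 and Proposition 7.10]{Ue1}, therefore read as follows.

\begin{theorem}\label{T2.1}
For each $\lambda\in\bS$ there is a unique locally normal $(\alpha^t,\beta)$-KMS state $\chi_\lambda$ whose GNS representation $\pi_\lambda$ has constant signature $\lambda$. The standard form $H_\lambda$ of the factor $M_\lambda:=\pi_\lambda(A)''$ is an irreducible bimodule, whose spherical vectors are the multiples of the GNS vector $\xi_\lambda$.

If $\xi$ is a unit spherical vector in any bimodule, then the distribution $\mm$ of $\Lambda$ in $\xi$ is carried by $\bS$. The sub-bimodule generated by $\xi$ is $\int^\oplus H_\lambda\,\mm(d\lambda)$ with $\xi=\int^\oplus\xi_\lambda\,\mm(d\lambda)$, and its commutant is the diagonal algebra.
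\end{theorem}

\section{$(\alpha^t,\beta)$-admissible representations}

\begin{definition}\label{D3.1}
A bimodule is \emph{$(\alpha^t,\beta)$-admissible}, or simply \emph{admissible}, if the vectors that are $n$-spherical for some $n$ are dense in it.
\end{definition}

At the temperature of the quantized characters, sphericity expresses invariance under the diagonal \cite[Remark 9.4]{Ue1}. So this is Olshanski's definition for the pair $(\mathrm{U}_q(\infty)\times\mathrm{U}_q(\infty),\mathrm{U}_q(\infty))$.

Bimodule maps and conjugation preserve $n$-spherical vectors. So do tensor products, because $\rho$ is group-like. Hence admissibility passes to sub-bimodules, conjugates and tensor products. The bimodules $V$, $V^\vee$ and $H_\lambda$ are admissible, since $v_i$, $v_i^\vee$ ($i\le n$) and the vectors in $A_n\xi_\lambda$ are $n$-spherical.

On a module with finite signature, let $e_k$ be the projection defined by the conditions $\Lambda_i(k)=\Lambda_i$, $1\le i\le k$. Since $h_1+\dots+h_k=|\Lambda(k)|_k$, we have
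\begin{equation}\label{Eq3.1}
h_1+\dots+h_k\le|\Lambda|_k,\quad\text{with equality exactly on the range of }e_k .
\end{equation}
Let $B_k$ be the algebra generated by the commuting algebras $A_k$ and $A_{>k}$.

\begin{lemma}\label{L3.2}
Let $X$ be a module with finite signature and let $\cL$ be the von Neumann algebra generated by $A$ on it.
\begin{itemize}
\item[(1)] $e_k$ commutes with $B_k$, and $e_k\cL e_k=e_kB_k''$. On $e_kX$ the signature is the concatenation of $\Lambda(k)$ with the signature of $A_{>k}$.
\item[(2)] $e_k$ has central support $1$ in $\cL$.
\item[(3)] For modules with finite signatures, restriction is a bijection from $\Hom(X_1,X_2)$ onto $\Hom_{B_k}(e_kX_1,e_kX_2)$. The same holds for bimodules, with $e_kHe_k$ in place of $e_kX$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $e_{k,N}\in A_N$ be the projection defined by $\Lambda_i(k)=\Lambda_i(N)$, $i\le k$. These projections decrease to $e_k$ as $N\to\infty$.

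Item (1): The space $e_{k,N}L(\kappa)$ is the top eigenspace of $h_1+\dots+h_k$. It is the module $L(\kappa_{\le k})\otimes L(\kappa_{>k})$ over $A_k\vee A_{(k,N]}$ generated by the highest weight vector. These modules are irreducible and mutually inequivalent. So for $a\in A_N$ there is $b\in A_k\vee A_{(k,N]}$ with $e_{k,N}ae_{k,N}=e_{k,N}b$, and then $e_kae_k=e_kb$. The assertions follow.

Item (2): Let $y_N$ be the projection defined by $\Lambda_i(N)=\Lambda_i$, $i\le k$. It commutes with $A_N$ and increases to $1$, and $e_k=e_{k,N}y_N$. Since $e_{k,N}$ has central support $1$ in $A_N$, the closed span of $A_Ne_kX$ is $y_NX$.

Item (3): If a projection $e$ has central support $1$ in a von Neumann algebra $\mathcal M$, then restriction maps $\mathcal M'$ isomorphically onto $(e\mathcal Me)'$. Apply this on $X_1\oplus X_2$. For bimodules, take for $e$ the product of the left and the right $e_k$.
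\end{proof}

If $X$ has constant signature $\lambda$, let $X^{[k]}$ be the subspace on which $h_i=\lambda_i$ for all $i\le k$. It is a module over $A_{>k}\cong A$ with signature $\lambda_{>k}$, and $e_kX=L(\lambda_{\le k})\otimes X^{[k]}$. For a bimodule $H$ with constant signatures $(\lambda,\lambda')$ we define $H^{[k]}$ by imposing these conditions on both sides, so that
\[
e_kHe_k=L(\lambda_{\le k})\otimes\overline{L(\lambda'_{\le k})}\otimes H^{[k]} .
\]
Clearly $(H^{[k]})^{[l]}=H^{[k+l]}$. By Lemma \ref{L3.2}(3),
\begin{equation}\label{Eq3.2}
\Hom(H_1,H_2)\cong\Hom(H_1^{[k]},H_2^{[k]})
\end{equation}
for bimodules with the same constant signatures, compatibly with products and adjoints. The same is true for modules.

\begin{lemma}\label{L3.3}
Let $X_1,X_2$ have constant signatures $\nu,\mu$. Then $|\Lambda|_k\le|\nu|_k+|\mu|_k$ on $X_1\otimes X_2$. If $z_k$ is the central projection on which equality holds, then $z_ke_k=e_k\otimes e_k$.
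\end{lemma}
\begin{proof}
The operator $h_1+\dots+h_k$ is additive, so it is at most $|\nu|_k+|\mu|_k$ on $X_1\otimes X_2$. Its largest eigenvalue on $L(\kappa)$ is $|\kappa|_k$, which gives the inequality. By \eqref{Eq3.1}, both projections are its eigenprojection for the value $|\nu|_k+|\mu|_k$.
\end{proof}

\section{The bimodules $H_{\lambda,\lambda'}$}

For $\lambda\in\bS$ put
\[
\theta_k(\lambda):=\prod_{i\le k<j}\frac{1-p^{j-i}}{1-p^{\lambda_i-\lambda_j+j-i}},\qquad c_0:=\prod_{m\ge1}(1-p^m)^m>0 .
\]
Then $c_0\le\theta_k(\lambda)\le1$ for all $k$ and $\lambda$.

\begin{lemma}\label{L4.1}
We have $H_\lambda^{[k]}\cong H_{\lambda_{>k}}$ and $e_k\xi_\lambda=\xi_\lambda e_k=\theta_k(\lambda)^{1/2}\,\xi_{\lambda_{\le k}}\otimes\xi_{\lambda_{>k}}$.
\end{lemma}
\begin{proof}
By \eqref{Eq2.1}, the state on $B(L(\kappa))$ with density proportional to $\rho$ gives $e_{k,N}$ the value $\prod_{i\le k<j\le N}(1-p^{j-i})/(1-p^{\kappa_i-\kappa_j+j-i})$. Dominated convergence yields $\chi_\lambda(e_k)=\theta_k(\lambda)$.

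On $H_\lambda$ the projection $e_k$ is the image of a central projection of $A_k$. So $e_k\xi_\lambda=\xi_\lambda e_k$, and this vector is both $[1,k]$-spherical and $k$-spherical. The bimodule $H_\lambda^{[k]}$ is irreducible by \eqref{Eq3.2} and has signature $\lambda_{>k}$, so Theorem \ref{T2.1} identifies it.
\end{proof}

Let $P_a^{(N)}\in B(V_{[1,N]})\otimes A_N$ act on $V_{[1,N]}\otimes L(\kappa)$ as the projection onto $L(\kappa+\epsilon_a)$, or as $0$ if $\kappa+\epsilon_a\notin\bS_N$. On $V\otimes X$ we have $\Lambda_a(N)=1\otimes\Lambda_a(N)+P_a^{(N)}$, where the two summands commute.

Suppose that $X$ has constant signature $\lambda$. Then the $P_a^{(N)}$ converge strongly to mutually orthogonal projections $P_a$, and
\[
V\otimes X=F_\infty X\oplus\bigoplus_{a\ge1}F_aX,\qquad F_aX:=P_a(V\otimes X).
\]
Here $F_aX$ has signature $\lambda+\epsilon_a$ and $F_\infty X$ has signature $\lambda$. In the same way, the signature of $V^\vee\otimes X$ can take only the values $\lambda$ and $\lambda-\epsilon_a$. These constructions commute with intertwiners, and so they apply to the left action of a bimodule.

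\begin{lemma}\label{L4.2}
Let $X$ have constant signature $\lambda$.
\begin{itemize}
\item[(1)] If $\lambda+\epsilon_a\in\bS$ and $k\ge a$, then $(F_aX)^{[k]}\cong X^{[k]}$, naturally in $X$.
\item[(2)] If $X$ is quasi-equivalent to $\pi_\lambda$, then $F_\infty X=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (1): The module $V$ has signature $\epsilon_1$, and $e_kV=V_{[1,k]}$ is trivial under $A_{>k}$. By Lemmas \ref{L3.2}(1) and \ref{L3.3}, $e_kF_aX$ is the part of $V_{[1,k]}\otimes L(\lambda_{\le k})\otimes X^{[k]}$ of type $\lambda_{\le k}+\epsilon_a$. This type occurs once in $V_{[1,k]}\otimes L(\lambda_{\le k})$.

Item (2): Let $\phi$ be the state on $B(V)$ with density $(1-p)\operatorname{diag}(p^{j-1})$. Then $\phi\otimes\chi_\lambda$ is faithful on $B(V)\bar\otimes M_\lambda$. Its value at $P_a^{(N)}$ is an average of numbers $(1-p)d_p(\kappa+\epsilon_a)/d_p(\kappa)$, so it is at most $Cp^a$ by \eqref{Eq2.2}. These values sum to $1-p^N$, whence $(\phi\otimes\chi_\lambda)(\sum_aP_a)=1$.
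\end{proof}

\begin{proposition}\label{P4.3}
Let $\lambda,\lambda'\in\bS$ satisfy $\lambda_{>k}=\lambda'_{>k}$. Up to isomorphism there is a unique bimodule $H_{\lambda,\lambda'}$ with signatures $(\lambda,\lambda')$ and $H_{\lambda,\lambda'}^{[k]}\cong H_{\lambda_{>k}}$. It does not depend on $k$, and it has the following properties{\rm:}
\begin{itemize}
\item[(1)] It is irreducible and admissible, and $H^{[n]}_{\lambda,\lambda'}\cong H_{\lambda_{>n},\lambda'_{>n}}$ for all $n$.
\item[(2)] Its left module is quasi-equivalent to $\pi_\lambda$.
\item[(3)] The left and the right actions generate each other's commutants.
\end{itemize}
\end{proposition}
\begin{proof}
Uniqueness and irreducibility follow from \eqref{Eq3.2}. Both $\lambda$ and $\lambda'$ are reached from $\min(\lambda,\lambda')$ by adding vectors $\epsilon_a$, $a\le k$, one at a time inside $\bS$. Apply the corresponding functors $F_a$ and their mirror images to $H_{\min(\lambda,\lambda')}$. By Lemmas \ref{L4.1} and \ref{L4.2}(1), the result is an admissible bimodule $H$ as required. Independence of $k$ and the rest of item (1) follow from $(H^{[k]})^{[l]}=H^{[k+l]}$ and Lemma \ref{L4.1}.

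Item (2): The right translates of $He_k$ span a dense subspace by Lemma \ref{L3.2}(2), so the left modules $H$ and $He_k$ are quasi-equivalent. The module $(He_k)^{[k]}$ is a multiple of $\pi_{\lambda_{>k}}$. Both statements also hold for $H_\lambda$, and \eqref{Eq3.2} for modules gives the claim.

Item (3): Let $\cL,\cR$ be the left and right von Neumann algebras, and let $e\in\cR$ be the right $e_k$. By Lemma \ref{L3.2}(3), $e\cL'e$ restricts isomorphically onto the commutant of the left action of $B_k$ on $e_kHe_k$. Since $H_{\lambda_{>k}}$ is a standard form, this commutant is generated by the right action of $B_k$. Hence $e\cL'e=e\cR e$. As $e$ has central support $1$ in $\cR$, we get $\cL'=\cR$.
\end{proof}

In particular $H_{\lambda,\lambda}\cong H_\lambda$ and $\overline{H_{\lambda,\lambda'}}\cong H_{\lambda',\lambda}$. The construction cuts $H_{\lambda,\lambda'}$ out of $V^{\otimes s}\otimes\overline V^{\otimes s'}\otimes H_{\min(\lambda,\lambda')}$ by spectral projections of signatures, so these bimodules form a measurable field.

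\section{The kernel of the braiding}

\subsection{Braiding in infinite rank}
We use the following standard properties of the universal $R$-matrix; see \cite{Ji}, \cite[Chapter 8]{KS} and \cite[Chapter 2]{NT}. There are elements $T_{ij}\in U_j$, $i\le j$, of weight $\epsilon_j-\epsilon_i$, where $T_{ii}=q^{-h_i}$ and $T_{i,i+1}$ is a non-zero multiple of $E_i^*q^{-(h_i+h_{i+1})/2}$, such that
\begin{equation}\label{Eq5.1}
R_X(v_j\otimes\eta):=\sum_{i\le j}T_{ij}\eta\otimes v_i
\end{equation}
is an intertwiner $V_{[1,N]}\otimes X\to X\otimes V_{[1,N]}$ for every finite-dimensional $*$-representation $X$ of $U_N$ with integral weights. Moreover,
\begin{gather}
R_{X\otimes X'}=(1\otimes R_{X'})(R_X\otimes1),\label{Eq5.2}\\
Y^{(N)}:=R_X^*R_X=\sum_{a\le N}q^{2(a-1-\Lambda_a(N))}P_a^{(N)},\label{Eq5.3}
\end{gather}
where $\Lambda_a(N)$ acts on $X$. The operator $R_V$ is self-adjoint and invertible, with
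\begin{equation}\label{Eq5.4}
R_V^{-1}(v_j\otimes v_k)=q^{\delta_{jk}}v_k\otimes v_j-\mathbf 1_{k>j}\,(q^{-1}-q)\,v_j\otimes v_k .
\end{equation}

The right-hand side of \eqref{Eq5.1} does not involve $N$. Hence $Y^{(j)}$ is the upper left $j\times j$ corner of $Y^{(N)}$ for $j\le N$.

Call a module \emph{bounded} if $\Lambda_1$ is bounded above, or equivalently if $h_1$ is. Tensor products of bounded modules are bounded. For bounded $X$, formula \eqref{Eq5.3} shows that \eqref{Eq5.1} defines a bounded intertwiner $R_X:V\otimes X\to X\otimes V$. It is natural in $X$ and satisfies \eqref{Eq5.2}. Put $Y_X:=R_X^*R_X$.

If $X$ has constant signature $\lambda$, the $a$th term of \eqref{Eq5.3} has norm at most $q^{2(a-1-\lambda_1)}$, and therefore $Y_X=\sum_aq^{2(a-1-\lambda_a)}P_a$. Thus $F_\infty X=\ker R_X$. We take this as the definition of $F_\infty X$ for any bounded $X$.

\begin{lemma}\label{L5.1}
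Let $X,Z$ be bounded modules.
\begin{itemize}
\item[(1)] We have the orthogonal decomposition
\[
F_\infty(V^\vee\otimes X)=(\Upsilon\otimes X)\oplus(R_{V^\vee}^*\otimes1)(V^\vee\otimes F_\infty X)\cong X\oplus(V^\vee\otimes F_\infty X).
\]
\item[(2)] The map $U\mapsto U^\sharp:=(1\otimes U)(\Upsilon\otimes1)$ is an injection of $\Hom(V^\vee\otimes Z,X)$ into $\Hom(Z,F_\infty X)$.
\item[(3)] If $X$ has constant signature $\lambda$, then so does $V^\vee\otimes X$, and $(V^\vee\otimes X)^{[k]}\cong V^\vee\otimes X^{[k]}$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (1): By \eqref{Eq5.3}, $Y^{(N)}$ acts on $V_{[1,N]}\otimes V^\vee$ ($N\ge2$) as $q^{2N}$ on the first vector of \eqref{Eq2.3} and as $1$ on its orthogonal complement. The product in the opposite order acts likewise on $V^\vee\otimes V_{[1,N]}$, with the second vector. Letting $N\to\infty$, we find that $R_{V^\vee}$ is a co-isometry with kernel $\mathbb C\Upsilon$. Now use \eqref{Eq5.2}.

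Item (2): The range of $U^\sharp$ lies in $F_\infty X$ by item (1) and naturality. Its $j$th component is $q^jU(v_j^\vee\otimes\,\cdot\,)$, so it determines $U$.

Item (3): The module $V^\vee\otimes X$ is a direct sum of modules with constant signatures. Let $X'$ be a non-zero one. Applying item (2) to the projection onto $X'$ gives a non-zero intertwiner $X\to F_\infty X'$, so $X'$ has signature $\lambda$. The last assertion follows from Lemma \ref{L3.3}, since $V^\vee$ has signature $0$ and $e_kV^\vee=V^\vee_{(k,\infty)}$.
\end{proof}

\subsection{Reciprocity}
Because the second vector in \eqref{Eq2.3} diverges, the formal inverse of $U\mapsto U^\sharp$ need not produce bounded operators. The next proposition shows that it does so under a nilpotency assumption.

\begin{proposition}\label{P5.2}
Let $X,Z$ be bounded modules with $F_\infty^mZ=0$ for some $m$. Then $U\mapsto U^\sharp$ maps $\Hom(V^\vee\otimes Z,X)$ onto $\Hom(Z,F_\infty X)$.
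\end{proposition}
\begin{proof}
Let $S\in\Hom(Z,F_\infty X)$, and write $S\zeta=\sum_jv_j\otimes S_j\zeta$. Define $U(v_j^\vee\otimes\zeta):=q^{-j}S_j\zeta$. On $V^\vee_{[1,N]}\otimes Z$ this is $1\otimes S$ followed by contraction with the second vector of \eqref{Eq2.3}, so it commutes with $A_N$. It remains to prove that the row $(q^{-j}S_j)_j$ is bounded. We use induction on $m$, the case $m=0$ being trivial.

Consider the self-adjoint operator $B:=(1\otimes S^*)(R_V^{-1}\otimes1)(1\otimes S)$ on $V\otimes Z$. By \eqref{Eq5.2} we have $Y_{V\otimes X}=(R_V\otimes1)(1\otimes Y_X)(R_V\otimes1)$. Naturality then gives
\[
Y_ZB=(1\otimes S^*)(R_V\otimes1)(1\otimes Y_XS)=0 .
\]
Hence $B=JB'J^*$ with $B'$ bounded, where $J:F_\infty Z\to V\otimes Z$ is the inclusion. By the induction hypothesis applied to $J$, the operators $u_j:=q^{-j}J_j$ satisfy $\sum_ju_ju_j^*\le C$ for some constant $C$.

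Put $\Sigma_j:=\sum_{k\ge j}S_k^*S_k$. Formula \eqref{Eq5.4} shows that the entries of $B$ are $B_{kj}=S_j^*S_k$ for $j\neq k$ and $B_{jj}=q\Sigma_j-q^{-1}\Sigma_{j+1}$. Therefore
\begin{align*}
q^{-j-k}S_j^*S_k&=u_kB'u_j^*\qquad(j\neq k),\\
q^{-2(j+1)}\Sigma_{j+1}&=q^{-2j}\Sigma_j-q^{-1}u_jB'u_j^* .
\end{align*}
The partial sums of $\sum_ju_jB'u_j^*$ have norm at most $C\|B'\|$. So the second identity shows that $\sup_j\|q^{-j}S_j\|<\infty$. For finitely many vectors $\zeta_k\in Z$, the Cauchy--Schwarz inequality gives
\[
\sum_{j\neq k}\big|(B'u_j^*\zeta_k\,|\,u_k^*\zeta_j)\big|\le\|B'\|\sum_{j,k}\|u_j^*\zeta_k\|^2\le C\|B'\|\sum_k\|\zeta_k\|^2 .
\]
Thus both the diagonal and the off-diagonal part of $\|\sum_kq^{-k}S_k\zeta_k\|^2$ are bounded by a constant times $\sum_k\|\zeta_k\|^2$.
\end{proof}

\begin{proposition}\label{P5.3}
Let $Z,Z'$ be bounded modules with $F_\infty Z=0$ and $F_\infty Z'=0$. Then $F_\infty^{m+1}((V^\vee)^{\otimes m}\otimes Z)=0$ for every $m$, and for all partitions $\sigma,\tau$,
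\[
\Hom(V^\vee_\sigma\otimes Z,V^\vee_\tau\otimes Z')=\begin{cases}1\otimes\Hom(Z,Z')&(\sigma=\tau),\\0&(\sigma\neq\tau).\end{cases}
\]
\end{proposition}
\begin{proof}
Write $W_m:=(V^\vee)^{\otimes m}$. By Lemma \ref{L5.1}(1) and induction,
\[
F_\infty(W_n\otimes Z')=(F_\infty W_n)\otimes Z',\qquad F_\infty W_n\cong W_{n-1}^{\oplus n}.
\]
Iterating and using naturality, $F_\infty^m(W_n\otimes Z')=(F_\infty^mW_n)\otimes Z'$. This is zero for $m>n$, which proves the first assertion. For $m=n$, the module $I:=F^m_\infty W_m$ is trivial of dimension $m!$.

Repeated use of Lemma \ref{L5.1}(2) embeds $\Hom(W_m\otimes Z,W_n\otimes Z')$ into $\Hom(Z,F_\infty^m(W_n\otimes Z'))$. So the former space vanishes for $m>n$ and, by taking adjoints, for $m<n$. For $m=n$ the target is $I\otimes\Hom(Z,Z')$. The same embedding sends $\End(W_m)$ into $I$, and it is onto by dimension. Hence the subspace $\End(W_m)\otimes\Hom(Z,Z')$ already fills the target, and so it is the whole of $\Hom(W_m\otimes Z,W_m\otimes Z')$. Decomposing $W_m$ into irreducibles finishes the proof.
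\end{proof}

\section{Classification}

For $\lambda\sim\lambda'$ in $\bS$ and partitions $\tau,\tau'$, possibly empty, put
\[
T(\lambda,\lambda';\tau,\tau'):=V^\vee_\tau\otimes\overline{V^\vee_{\tau'}}\otimes H_{\lambda,\lambda'} .
\]

\begin{theorem}\label{T6.1}
The admissible dual is described as follows{\rm:}
\begin{itemize}
\item[(1)] The bimodules $T(\lambda,\lambda';\tau,\tau')$ are admissible, irreducible and mutually inequivalent.
\item[(2)] Every admissible factor representation of $A\otimes_{\max}A^{\mathrm{op}}$ is a multiple of one of them. In particular it is of type {\rm I}, and the list contains all irreducible admissible bimodules.
\item[(3)] On $T(\lambda,\lambda';\tau,\tau')$ the left and the right actions generate each other's commutants, and the left one generates a factor isomorphic to $B(V^\vee_\tau)\bar\otimes M_\lambda$.
\end{itemize}
\end{theorem}

For $p=q^2$ the factor in item (3) is of type III$_{q^2}$ when $\lambda$ is unbounded and of type I otherwise, by \cite{Sa3}. The proof of item (2) rests on three lemmas.

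\begin{lemma}\label{L6.2}
Both signatures of an admissible bimodule are finite.
\end{lemma}
\begin{proof}
By symmetry we treat the left one. If it is not finite, we pass to a sub-bimodule $H\neq0$ on which $\Lambda_1=\infty$, and choose a unit $n$-spherical vector $\xi\in H$. For $N>n$ put
\[
x_j^{(N)}:=\big(P_1^{(N)}(v_j\otimes\xi)\,\big|\,v_j\otimes\xi\big)\in[0,1],\qquad j\le N .
\]
By \eqref{Eq5.3} we have $P_1^{(N)}\le q^{2\Lambda_1(N)}Y^{(N)}$ and $Y^{(N)}_{jj}=Y^{(j)}_{jj}\le q^{-2\Lambda_1(j)}$. Hence
\begin{equation}\label{Eq6.1}
\lim_{N\to\infty}x_j^{(N)}=0\qquad\text{for each fixed }j .
\end{equation}

We claim that on $L(\kappa)$, for $\kappa,\kappa+\epsilon_a\in\bS_N$,
\begin{equation}\label{Eq6.2}
\sum_{j\le N}q^{2(N-j)}(P_a^{(N)})_{jj}=\frac{d_{q^2}(\kappa+\epsilon_a)}{d_{q^2}(\kappa)} .
\end{equation}
Indeed, up to a constant the left side is the compression of $1\otimes P_a^{(N)}$ by the second vector of \eqref{Eq2.3}. So it commutes with $A_N$ and is a scalar. Taking the trace against $q^{2\sum_i(N-i)h_i}$ gives its value.

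By \eqref{Eq6.2} with $a=1$ and by \eqref{Eq2.2}, the sum $\sum_{j\le N}q^{2(N-j)}x_j^{(N)}$ stays bounded away from $0$. The terms with $j\le n$ tend to $0$. We shall show that the remaining sum tends to $0$ as well, which is a contradiction.

Decompose $\xi=\sum_\kappa\xi^\kappa$, $\kappa\in\bS_{N-n}$, with respect to $A_{(n,N]}$. Each non-zero $\xi^\kappa$ is a multiple of $\xi_\kappa$ in a copy of $\HS(L(\kappa))$. Since $P_1^{(N)}$ commutes with the right action, different $\kappa$ contribute no cross terms to $x_j^{(N)}$. The compression of $P_1^{(N)}$ to $V_{(n,N]}\otimes\HS(L(\kappa))$ is an $A_{(n,N]}$-bimodule map. It therefore equals $\sum_ag_{\kappa,a}P_a^{(N-n)}$ with $0\le g_{\kappa,a}\le1$, where we put $g_{\kappa,a}:=0$ if $\kappa+\epsilon_a\notin\bS_{N-n}$. Using the density $\rho$ for the first line and \eqref{Eq6.2} for the second, we obtain
\begin{align*}
\sum_{n<j\le N}p^{j-n-1}x_j^{(N)}&=\sum_{\kappa,a}\|\xi^\kappa\|^2g_{\kappa,a}\frac{d_p(\kappa+\epsilon_a)}{d_p(\kappa)},\\
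\sum_{n<j\le N}q^{2(N-j)}x_j^{(N)}&=\sum_{\kappa,a}\|\xi^\kappa\|^2g_{\kappa,a}\frac{d_{q^2}(\kappa+\epsilon_a)}{d_{q^2}(\kappa)} .
\end{align*}
Put $G_a^{(N)}:=\sum_\kappa\|\xi^\kappa\|^2g_{\kappa,a}\in[0,1]$. The first line tends to $0$ by \eqref{Eq6.1}, so \eqref{Eq2.2} gives $G_a^{(N)}\to0$ for each $a$. By \eqref{Eq2.2} again, the second line is at most $C\sum_aq^{2a}G_a^{(N)}$, which tends to $0$.
\end{proof}

\begin{lemma}\label{L6.3}
Let $H\neq0$ be admissible with constant signatures. Then there are $n,s,s'$ such that $V^{\otimes s}\otimes\overline V^{\otimes s'}\otimes H^{[n]}$ contains a non-zero spherical vector.
\end{lemma}
\begin{proof}
Let $(\lambda,\lambda')$ be the signatures, and choose $n\ge1$ such that $H$ has a non-zero $n$-spherical vector. Let $H(d,d')$ be the subspace on which $h_1+\dots+h_n$ acts as $|\lambda|_n-d$ from the left and as $|\lambda'|_n-d'$ from the right. These subspaces, with $d,d'\ge0$, are $A_{>n}$-bimodules whose direct sum is $H$. The subspace $H(0,0)=e_nHe_n$ is a multiple of $H^{[n]}$.

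Call $(d,d')$ \emph{good} if the $A_{>n}$-bimodule $V^{\otimes s}\otimes\overline V^{\otimes s'}\otimes H(d,d')$ has a non-zero spherical vector for some $s,s'$. Here $V$ denotes the vector module $V_{(n,\infty)}$ of $A_{>n}$. Some pair is good. By symmetry it suffices to show that if $(d,d')$ is good and $d>0$, then $(d-1,d')$ is good.

Tensor a vector $\eta\in H$ on the right with the first vector of \eqref{Eq2.3} for $N=n$, apply $R_H^*\otimes1$, and project the first factor onto $V_{(n,\infty)}$. This gives the bounded map
\[
\Theta:H\to V_{(n,\infty)}\otimes H\otimes V^\vee_{[1,n]},\qquad\Theta\eta=\sum_{i\le n<j}q^i\,v_j\otimes T_{ij}^*\eta\otimes v_i^\vee .
\]
It intertwines the left actions of $B_n$ and the right actions of $A$. It sends $H(d,d')$ into a direct sum of $n$ copies of the $A_{>n}$-bimodule $V_{(n,\infty)}\otimes H(d-1,d')$. So it is enough to show that $\ker\Theta\subset e_nH$, for then $1\otimes\Theta$ carries the given spherical vector to a non-zero one.

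Fix $N>n$. The space $\ker\Theta$ is invariant under $A_n\vee A_{(n,N]}$, and so it is generated by highest weight vectors for that algebra. Such a vector is killed by the $E_i$ with $i<N$, $i\neq n$. It is also killed by $E_n$, because it is killed by $T_{n,n+1}^*$. Hence it is a highest weight vector for $U_N$ and lies in $e_{n,N}H$. Therefore $\ker\Theta\subset e_{n,N}H$ for all $N$, as required.
\end{proof}

Let us call the bimodules
\[
\mathsf S(\lambda,\lambda';m,m'):=(V^\vee)^{\otimes m}\otimes\overline{(V^\vee)^{\otimes m'}}\otimes H_{\lambda,\lambda'}
\]
\emph{standard}. By Lemma \ref{L5.1}(3), its mirror image and Proposition \ref{P4.3}(1), they have signatures $(\lambda,\lambda')$ and satisfy
\begin{equation}\label{Eq6.3}
\mathsf S(\lambda,\lambda';m,m')^{[k]}\cong\mathsf S(\lambda_{>k},\lambda'_{>k};m,m') .
\end{equation}
We say that $H$ \emph{meets} a standard bimodule if there is a non-zero intertwiner from one into $H$.

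\begin{lemma}\label{L6.4}
Let $H$ be a direct sum of bimodules with constant signatures. If $V\otimes H$ or $\overline V\otimes H$ meets a standard bimodule, then so does $H$.
\end{lemma}
\begin{proof}
By symmetry we treat $V\otimes H$, and we may assume that $H$ has constant signatures $(\lambda,\lambda')$. Let $S:\mathsf S\to V\otimes H$ be a non-zero intertwiner from a standard bimodule. As $\mathsf S$ has constant signatures, the range of $S$ lies in $F_\infty H$ or in a single $F_aH$.

Suppose that it lies in $F_\infty H$. The left module $\mathsf S$ is annihilated by a power of $F_\infty$, by Lemma \ref{L4.2}(2) and Propositions \ref{P4.3}(2) and \ref{P5.3}. Proposition \ref{P5.2} then gives a non-zero intertwiner $U:V^\vee\otimes\mathsf S\to H$ of left modules. Its components are multiples of those of $S$, so it also commutes with the right action. The bimodule $V^\vee\otimes\mathsf S$ is standard.

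Suppose that the range lies in $F_aH$, so that $\mathsf S=\mathsf S(\lambda+\epsilon_a,\lambda';m,m')$. Put $\mathsf S_0:=\mathsf S(\lambda,\lambda';m,m')$ and take $k\ge a$. By \eqref{Eq3.2}, \eqref{Eq6.3} and Lemma \ref{L4.2}(1),
\[
0\neq\Hom(\mathsf S,F_aH)\cong\Hom(\mathsf S_0^{[k]},H^{[k]})\cong\Hom(\mathsf S_0,H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6.1}]
Item (1): Admissibility follows from the permanence properties in section 3. The signatures recover $(\lambda,\lambda')$. The left module $\overline{V^\vee_{\tau'}}\otimes H_{\lambda,\lambda'}$ is annihilated by $F_\infty$, by Lemma \ref{L4.2}(2) and Proposition \ref{P4.3}(2). So Proposition \ref{P5.3} and its mirror image show that $\Hom(T(\lambda,\lambda';\sigma,\sigma'),T(\lambda,\lambda';\tau,\tau'))$ is $\End(H_{\lambda,\lambda'})=\mathbb C$ if $(\sigma,\sigma')=(\tau,\tau')$, and is zero otherwise.

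Item (2): Let $H\ne0$ be an admissible factor representation. By Lemma \ref{L6.2} it has constant signatures $(\lambda,\lambda')$. Choose $n,s,s'$ as in Lemma \ref{L6.3}. The bimodule $V^{\otimes s}\otimes\overline V^{\otimes s'}\otimes H^{[n]}$ is a direct sum of bimodules with constant signatures. One of these contains a non-zero spherical vector, and hence a copy of some $H_\nu$ by Theorem \ref{T2.1}.

Applying Lemma \ref{L6.4} a total of $s+s'$ times, we see that $H^{[n]}$ meets a standard bimodule, necessarily of the form $\mathsf S(\lambda_{>n},\lambda'_{>n};m,m')$. In particular $\lambda\sim\lambda'$. By \eqref{Eq3.2} and \eqref{Eq6.3}, $H$ meets $\mathsf S(\lambda,\lambda';m,m')$, which is a finite direct sum of bimodules $T(\lambda,\lambda';\tau,\tau')$. So $H$ contains one of them. Being a factor representation, it is a multiple of it.

Item (3): Let $\cL,\cR$ be the left and right algebras of $H_{\lambda,\lambda'}$. By Proposition \ref{P5.3}, the commutant of the left action is $1\otimes B(\overline{V^\vee_{\tau'}})\bar\otimes\cL'$. Thus the left action generates $B(V^\vee_\tau)\bar\otimes1\bar\otimes\cL$. Likewise the right action generates $1\otimes B(\overline{V^\vee_{\tau'}})\bar\otimes\cR$. Proposition \ref{P4.3}(2),(3) completes the proof.
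\end{proof}

\section{Spectral decomposition of tensor products}

\subsection{The spectral measure}
Fix $\nu,\mu\in\bS$. Let $\mm_{\nu,\mu}$ be the distribution of $\Lambda$ in the spherical vector $\xi_\nu\otimes\xi_\mu$. It is the spectral measure, in the sense of \cite[Theorem 8.4]{Ue1}, of the product $\chi_\nu\chi_\mu:=(\chi_\nu\otimes\chi_\mu)\circ\Delta$. Its finite-rank counterpart is the probability distribution
\[
\mm^{(k)}_{\nu,\mu}(\kappa):=c^\kappa_{\nu_{\le k},\mu_{\le k}}\frac{d_p(\kappa)}{d_p(\nu_{\le k})\,d_p(\mu_{\le k})},\qquad\kappa\in\bS_k .
\]

Put $n_k(\lambda):=|\nu|_k+|\mu|_k-|\lambda|_k$, and call $k\ge0$ a \emph{cut point} of $\lambda$ if $n_k(\lambda)=0$. Littlewood--Richardson coefficients factorize at cut points. This is well known, and it is the finite-rank form of Lemmas \ref{L3.2}(3) and \ref{L3.3}. If $\lambda$ has infinitely many cut points $0=k_0<k_1<\cdots$, we call the intervals $I=(k_{r-1},k_r]$ its \emph{blocks} and put
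\[
c^\lambda_{\nu,\mu}:=\prod_Ic^{\lambda_I}_{\nu_I,\mu_I}\in\{0,1,2,\dots,\infty\}.
\]
This is the limit of $c^{\lambda_{\le k}}_{\nu_{\le k},\mu_{\le k}}$ along the cut points. If there are only finitely many cut points, we put $c^\lambda_{\nu,\mu}:=0$. We agree that $0\cdot\infty=0$.

\begin{proposition}\label{P7.1}
The measure $\mm_{\nu,\mu}$ has the following properties{\rm:}
\begin{itemize}
\item[(1)] For each $k$, on the set $\{n_k=0\}$,
\[
\theta_k(\lambda)\,\mm_{\nu,\mu}(d\lambda)=\theta_k(\nu)\theta_k(\mu)\ \mm^{(k)}_{\nu,\mu}(\lambda_{\le k})\ \mm_{\nu_{>k},\mu_{>k}}(d\lambda_{>k}),
\]
and the right-hand side is carried by this set. In particular $\mm_{\nu,\mu}(n_k=0)\ge c_0^2$.
\item[(2)] Almost every $\lambda$ has infinitely many cut points and satisfies $c^\lambda_{\nu,\mu}\ge1$.
\item[(3)] $\mm^{(N)}_{\nu,\mu}\to\mm_{\nu,\mu}$ in the sense of finite-dimensional distributions.
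\item[(4)] Put $x(\lambda):=(p^{i-1-\lambda_i})_{i\ge1}$. Then $\mm_{\nu,\mu}$ is the only probability measure on $\{\lambda\in\bS\,;\,\lambda_1\le\nu_1+\mu_1\}$ such that, for all partitions $\sigma$,
\[
\int s_\sigma(x(\lambda))\,\mm_{\nu,\mu}(d\lambda)=\frac{s_\sigma(x(\nu))\,s_\sigma(x(\mu))}{s_\sigma(x(0))} .
\]
\end{itemize}
\end{proposition}
\begin{proof}
Write $f_k:=e_k\otimes e_k=z_ke_k$ as in Lemma \ref{L3.3}, and $\phi:=\chi_\nu\otimes\chi_\mu$.

Item (1): We compute the distribution of $\Lambda$ in $f_k(\xi_\nu\otimes\xi_\mu)$ in two ways. Theorem \ref{T2.1} and Lemma \ref{L4.1} give the left-hand side, restricted to $\{n_k=0\}$. On the other hand, by Lemma \ref{L4.1} this vector is
\[
(\theta_k(\nu)\theta_k(\mu))^{1/2}\,(\xi_{\nu_{\le k}}\otimes\xi_{\mu_{\le k}})\otimes(\xi_{\nu_{>k}}\otimes\xi_{\mu_{>k}}),
\]
and Lemma \ref{L3.2}(1) gives the right-hand side.

Item (2): The projection $f_k$ commutes with $A_m\otimes A_m$ for $m\le k$. So every weak limit point of $(f_k)$ is central in the factor $M_\nu\bar\otimes M_\mu$, and hence
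\begin{equation}\label{Eq7.1}
f_k-\phi(f_k)1\to0\ \text{weakly},\qquad\phi(f_k)=\theta_k(\nu)\theta_k(\mu)\ge c_0^2 .
\end{equation}
Consequently $\bigvee_{k\ge K}z_k\ge\bigvee_{k\ge K}f_k=1$ for every $K$, which means that there are infinitely many cut points almost surely. Positivity of $c^\lambda_{\nu,\mu}$ then follows from item (1).

Item (3): Let $g$ be a bounded function of finitely many coordinates. For large $N$, the computation in item (1) gives $\phi(f_Ng(\Lambda))=\phi(f_N)\int g\,d\mm^{(N)}_{\nu,\mu}$. Now use \eqref{Eq7.1}.

Item (4): In $N$ variables, the bialternant formula gives the well-known symmetry
\[
\frac{s_\kappa(x(\sigma))}{s_\kappa(x(0))}=\frac{s_\sigma(x(\kappa))}{s_\sigma(x(0))} .
\]
Evaluating $s_{\nu_{\le N}}s_{\mu_{\le N}}=\sum_\kappa c^\kappa_{\nu_{\le N},\mu_{\le N}}s_\kappa$ at $x(\sigma)$ thus yields the identity for $\mm^{(N)}_{\nu,\mu}$. All sequences $x$ that occur satisfy $0\le x_i\le p^{i-1-\nu_1-\mu_1}$, so item (3) allows us to pass to the limit. The non-increasing sequences with this bound form a compact set on which Schur functions are continuous and separate points. Uniqueness follows from the Stone--Weierstrass theorem.
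\end{proof}

\subsection{The fusion rule}

\begin{theorem}\label{T7.2}
For $\nu\sim\nu'$ and $\mu\sim\mu'$ in $\bS$,
\[
H_{\nu,\nu'}\otimes H_{\mu,\mu'}\cong\int^\oplus_\bS\ \bigoplus_{\lambda'\sim\lambda}H_{\lambda,\lambda'}^{\oplus\,c^\lambda_{\nu,\mu}c^{\lambda'}_{\nu',\mu'}}\ \mm_{\nu,\mu}(d\lambda).
\]
\end{theorem}
\begin{proof}
Denote the left-hand side by $\cH$. Throughout, $k$ and $l$ are at least some $k_0$ with $\nu_{>k_0}=\nu'_{>k_0}$ and $\mu_{>k_0}=\mu'_{>k_0}$. The $k$-spherical vectors in $e_kH_{\nu,\nu'}e_k$ form the finite-dimensional space
\[
\cK_k^\nu:=L(\nu_{\le k})\otimes\overline{L(\nu'_{\le k})}\otimes\xi_{\nu_{>k}} .
\]
It is stable under $A_k$ on both sides. By Lemma \ref{L4.1} applied to $H_{\nu_{>k}}$, we have $e_l\eta=\eta e_l\in\cK_l^\nu$ for $\eta\in\cK_k^\nu$ and $l\ge k$. Define $\cK_k^\mu$ in the same way, put $\cK_k:=\cK_k^\nu\otimes\cK_k^\mu$, and let $\cH_k$ be the sub-bimodule of $\cH$ generated by $\cK_k$. Then $f_l\cK_k\subset\cK_l$ for $l\ge k$.

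\medskip
\emph{Step 1: the structure of $\cH_k$.} By Lemma \ref{L3.3}, $\cK_k\subset e_k\cH e_k$. By Lemma \ref{L3.2}(1), $e_k\cH_ke_k$ is the $B_k$-bimodule generated by $\cK_k$. By Theorem \ref{T2.1} it equals
\begin{equation}\label{Eq7.2}
L(\nu_{\le k})\otimes L(\mu_{\le k})\otimes\overline{L(\nu'_{\le k})\otimes L(\mu'_{\le k})}\otimes\int^\oplus H_\gamma\,\mm_{\nu_{>k},\mu_{>k}}(d\gamma).
\end{equation}
Lemma \ref{L3.2}(3) and polar decomposition show that a bimodule is determined by this corner. Hence
\begin{equation}\label{Eq7.3}
\cH_k\cong\bigoplus_{\kappa,\kappa'\in\bS_k}\int^\oplus H_{(\kappa,\gamma),(\kappa',\gamma)}^{\oplus\,c^\kappa_{\nu_{\le k},\mu_{\le k}}c^{\kappa'}_{\nu'_{\le k},\mu'_{\le k}}}\ \mm_{\nu_{>k},\mu_{>k}}(d\gamma).
\end{equation}
The concatenations occurring here lie in $\bS$, because $\kappa_k\ge\nu_k+\mu_k\ge\nu_{k+1}+\mu_{k+1}\ge\gamma_1$, and similarly for $\kappa'$.

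\medskip
\emph{Step 2: $z_l\cH_k\subset\cH_l$ for $l\ge k$.} On the space \eqref{Eq7.2}, the left projection $z_l$ is the indicator function of the set of $\gamma$ for which $l-k$ is a cut point relative to $\nu_{>k},\mu_{>k}$. The projection $f_l=z_le_l$ sends $\int^\oplus\xi_\gamma$ to the field that equals $e_{l-k}\xi_\gamma\neq0$ on this set and vanishes elsewhere. The commutant of $\int^\oplus H_\gamma$ is the diagonal algebra, so this field generates $z_l\int^\oplus H_\gamma$. Thus $z_l\cK_k$ lies in the bimodule generated by $f_l\cK_k\subset\cK_l$. Since $z_l$ is central, the claim follows.

\medskip
\emph{Step 3: the $\cH_k$ span a dense subspace.} Fix non-zero vectors $\eta_1\in\cK^\nu_{k_0}$ and $\eta_2\in\cK_{k_0}^\mu$. By irreducibility, the vectors $\eta=a\eta_1b\otimes a'\eta_2b'$ with $a,b,a',b'\in\bigcup_mA_m$ are total in $\cH$. For such $\eta$ and all large $l$ we have $f_l\eta\in\cK_l$. By Proposition \ref{P4.3}(2) and \eqref{Eq7.1}, a subsequence of $f_l\eta$ converges weakly to a non-zero multiple of $\eta$.

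\medskip
\emph{Step 4: conclusion.} We disintegrate the separable bimodule $\cH$, together with the $\cH_k$, over the pair of signatures. Consider the $\sigma$-finite measure
\[
\mathbf M:=\int\sum_{\lambda'\sim\lambda,\ c^{\lambda'}_{\nu',\mu'}>0}\delta_{(\lambda,\lambda')}\ \mm_{\nu,\mu}(d\lambda).
\]
Define $n'_k$ from $\nu',\mu'$ as $n_k$ was defined from $\nu,\mu$, and put
\[
\Omega_k:=\{(\lambda,\lambda')\,;\ n_k(\lambda)=n'_k(\lambda')=0,\ \lambda_{>k}=\lambda'_{>k}\}.
\]
For $\mathbf M$-almost every pair, the sequences $n_k(\lambda)$ and $n_k'(\lambda')$ are non-negative, each vanishes infinitely often, and their difference is eventually constant. That constant must be $0$, so the pair lies in $\Omega_k$ for infinitely many $k$.

By \eqref{Eq7.3} and Proposition \ref{P7.1}(1),(2), the measure class of $\cH_k$ is that of $\mathbf M|_{\Omega_k}$. By Step 3, the measure class of $\cH$ is that of $\mathbf M$. At almost every $(\lambda,\lambda')$, the fiber of $\cH_k$ is zero when $(\lambda,\lambda')\notin\Omega_k$. For the remaining $k$, these fibers increase with $k$ by Step 2, and their union is dense in the fiber of $\cH$ by Step 3. By \eqref{Eq7.3}, each is a multiple of $H_{\lambda,\lambda'}$ with multiplicity $c^{\lambda_{\le k}}_{\nu_{\le k},\mu_{\le k}}c^{\lambda'_{\le k}}_{\nu'_{\le k},\mu'_{\le k}}$. These numbers increase to $c^\lambda_{\nu,\mu}c^{\lambda'}_{\nu',\mu'}$.
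\end{proof}

\begin{corollary}\label{C7.3}
The product $\chi_\nu\chi_\mu$ is extreme if and only if $\nu$ or $\mu$ is a constant sequence.
\end{corollary}
\begin{proof}
By Proposition \ref{P7.1}(1),(3), $\mm_{\nu,\mu}$ is a point mass if and only if every $\mm^{(k)}_{\nu,\mu}$ is. The latter means that $L(\nu_{\le k})\otimes L(\mu_{\le k})$ is irreducible, which happens only when one factor is one-dimensional.
\end{proof}

\section{Discrete and continuous spectra}

Let $\mathcal D(\nu):=\{i\,;\,\nu_i>\nu_{i+1}\}$ be the set of descents of $\nu$.

\begin{theorem}\label{T8.1}
Let $\nu\sim\nu'$ and $\mu\sim\mu'$, and put
\[
\Sigma(\nu,\mu):=\sum_{i\in\mathcal D(\nu),\ j\in\mathcal D(\mu)}p^{|i-j|} .
\]
\begin{itemize}
\item[(1)] If $\Sigma(\nu,\mu)<\infty$, then $\mm_{\nu,\mu}$ is carried by the countable set $\{\lambda\sim\nu+\mu\}$, and $H_{\nu,\nu'}\otimes H_{\mu,\mu'}$ is a direct sum of irreducible bimodules with finite multiplicities.
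\item[(2)] If $\Sigma(\nu,\mu)=\infty$, then $\mm_{\nu,\mu}$ has no atoms, and $H_{\nu,\nu'}\otimes H_{\mu,\mu'}$ has no irreducible sub-bimodule.
\end{itemize}
\end{theorem}

An interval $[i,j]$, $i\le j$, will be called a \emph{bridge} if one endpoint lies in $\mathcal D(\nu)$, the other lies in $\mathcal D(\mu)$, and no point strictly between them lies in either set. Every interval meeting both sets contains a bridge. Summing geometric series, we see that $\Sigma(\nu,\mu)$ is finite if and only if $\sum p^{j-i}$, taken over the bridges, is finite.

\begin{lemma}\label{L8.2}
There is a constant $C=C(p)$ such that for every bridge $[i,j]$,
\[
\mm_{\nu,\mu}(n_k>0\text{ for all }k\in[i,j])\le Cp^{j-i}.
\]
\end{lemma}
\begin{proof}
We may assume that $j-i$ is large. By Proposition \ref{P7.1}(3) it suffices to treat $\mm^{(N)}_{\nu,\mu}$ with $N>j$. After adding constants, $\nu$ and $\mu$ vanish on $(i,j]$. Write $\kappa=\kappa^++\kappa^-$ for the decomposition of $\kappa\in\bS_N$ into its positive and negative parts, and abbreviate $(\nu_{\le N})^\pm$, $(\mu_{\le N})^\pm$ to $\nu^\pm,\mu^\pm$. Put $W^\pm:=L(\nu^\pm)\otimes L(\mu^\pm)$. Then $L(\nu_{\le N})\otimes L(\mu_{\le N})$ embeds in $W^+\otimes W^-$.

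Let $\partial$ be the derivation of the ring of symmetric functions that sends a Schur function to the sum of those obtained by removing one box. Define it in the same way on duals of polynomial characters. We recall Weyl's description of traceless tensors; see \cite{Ko}. For $\kappa_1,\kappa_2\in\bS_N$ with $\kappa_1\ge0\ge\kappa_2$ coordinatewise, the traceless part of $L(\kappa_1)\otimes L(\kappa_2)$ is $L(\kappa_1+\kappa_2)$ if the supports are disjoint, and is zero otherwise. Its complement embeds in the module with character $\partial s_{\kappa_1}\cdot\partial s_{\kappa_2}$.

Evaluate characters at $(1,p,\dots,p^{N-1})$. By \eqref{Eq2.2}, applying $\partial$ multiplies the values of $s_{\nu^+},s_{\mu^+}$ by at most $Cp^{-i}$, and those of $s_{\nu^-},s_{\mu^-}$ by at most $Cp^j$. So the non-traceless part of $W^+\otimes W^-$ has value at most
\[
C'p^{j-i}\,d_p(\nu^+)d_p(\nu^-)d_p(\mu^+)d_p(\mu^-).
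\]
The same estimate for $L(\nu^+)\otimes L(\nu^-)$ gives $d_p(\nu^+)d_p(\nu^-)\le2d_p(\nu_{\le N})$, and likewise for $\mu$. Hence, outside an event of $\mm^{(N)}_{\nu,\mu}$-probability at most $4C'p^{j-i}$, we have $|\kappa^+|_N=|\nu^+|_N+|\mu^+|_N=:m$.

For such $\kappa$, let $k$ be the number of its positive entries. Then $0\le n_k(\kappa)=|\nu+\mu|_k-m$. The function $k\mapsto|\nu+\mu|_k$ has maximum $m$ and attains it exactly on $[i,j]$. So $k\in[i,j]$ and $n_k(\kappa)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T8.1}]
Item (1): Consider a block $I$ of length at least $2$ with $c^{\lambda_I}_{\nu_I,\mu_I}>0$. Neither $\nu_I$ nor $\mu_I$ can be constant, so there is a bridge inside $I$ on which $n_k>0$. By Lemma \ref{L8.2} and the Borel--Cantelli lemma, almost every $\lambda$ has only finitely many such blocks. Thus $\lambda\sim\nu+\mu$, and Theorem \ref{T7.2} gives the rest.

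Item (2): An irreducible sub-bimodule has constant signatures and so produces an atom. Suppose then that $\lambda$ is an atom of $\mm_{\nu,\mu}$. We prove that $\Sigma(\nu,\mu)<\infty$.

Let $k$ be a cut point of $\lambda$. By Proposition \ref{P7.1}(1), the conditional distribution of the tail, given that the first $k$ coordinates are $\lambda_{\le k}$, has density between $c_0$ and $c_0^{-1}$ with respect to $\mm_{\nu_{>k},\mu_{>k}}$. The conditional probability of the atom tends to $1$ as $k\to\infty$. Hence there is a cut point $k$ with
\[
\mm_{\nu_{>k},\mu_{>k}}(\{\lambda_{>k}\})>1-c_0^2 .
\]
Under this measure each index is a cut point with probability at least $c_0^2$. So every $l\ge k$ is a cut point of $\lambda$, that is, $\lambda_{>k}=(\nu+\mu)_{>k}$.

For a bridge $[i,j]$ with $i>k$, put $\lambda^*:=\lambda-\epsilon_i+\epsilon_{j+1}$. Both $\lambda-\epsilon_i$ and $\lambda^*$ lie in $\bS$, and $I=[i,j+1]$ is a block of $\lambda^*$. On $I$, one of $\nu,\mu$ is $\epsilon_i$ plus a dominant weight, and the other is $-\epsilon_{j+1}$ plus a dominant weight. The trivial representation occurs in $V_I\otimes V_I^\vee$, and the triples with non-zero Littlewood--Richardson coefficient form a semigroup. Hence $c^{\lambda^*_I}_{\nu_I,\mu_I}\ge1$. Proposition \ref{P7.1}(1) at the cut point $j+1$ and two applications of \eqref{Eq2.2} now give
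\[
\mm_{\nu,\mu}(\{\lambda^*\})\ge c_0\,C^{-2}\,p^{\,j+1-i}\,\mm_{\nu,\mu}(\{\lambda\}).
\]
Distinct bridges give distinct points $\lambda^*$. So $\sum p^{j-i}$ over the bridges is finite.
\end{proof}

\begin{remark}\label{R8.3}
Take $\nu_i=\mu_i=-i$. Then $\Sigma(\nu,\mu)=\infty$. By Proposition \ref{P7.1}(1), conditionally on the coordinates up to any cut point, the next block is a translate of $(3,2,1)$ with probability bounded below. By L\'evy's zero-one law this happens infinitely often, almost surely. Since $c^{(3,2,1)}_{(2,1,0),(2,1,0)}=2$, the tensor square of the irreducible spherical representation $H_\nu$ has purely continuous spectrum of uniformly infinite multiplicity.
\end{remark}

\begin{remark}\label{R8.4}
Sections 3, 4, 7 and 8 do not use the braiding and remain valid for $q=1$. Thus Theorems \ref{T7.2} and \ref{T8.1} also hold for the ordinary group $\mathrm{U}(\infty)$ with the flow $\alpha^t$ at $\beta\neq0$. KMS states of this kind were first considered by Stratila--Voiculescu \cite{SV}.
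\end{remark}

\begin{thebibliography}{99}

\bibitem{Go} V.~Gorin, The $q$-Gelfand--Tsetlin graph, Gibbs measures and $q$-Toeplitz matrices, \emph{Adv. Math.} {\bf 229} (2012), 201--266.

\bibitem{Ji} M.~Jimbo, A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation, \emph{Lett. Math. Phys.} {\bf 11} (1986), 247--252.

\bibitem{Kh} M.~Khovanov, Heisenberg algebra and a graphical calculus, \emph{Fund. Math.} {\bf 225} (2014), 169--210.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{Ko} K.~Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, \emph{Adv. Math.} {\bf 74} (1989), 57--86.

\bibitem{Kw} J.-H.~Kwon, Differential operators and crystals of extremal weight modules, \emph{Adv. Math.} {\bf 222} (2009), 1339--1369.

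\bibitem{LS} A.~Licata and A.~Savage, Hecke algebras, finite general linear groups, and Heisenberg categorification, \emph{Quantum Topol.} {\bf 4} (2013), 125--185.

\bibitem{Ma} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Soc. Math. France, 2013.

\bibitem{Ne} N.~I.~Nessonov, A complete classification of the admissible representations of infinite-dimensional classical matrix groups, arXiv:funct-an/9704002.

\bibitem{Ok} A.~Okounkov, On the representations of the infinite symmetric group, \emph{J. Math. Sci.} {\bf 96} (1999), 3550--3589.

\bibitem{Ol} G.~Olshanski, Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R.~Howe, in: \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990, 269--463.

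\bibitem{Sa1} R.~Sato, Quantized Vershik--Kerov theory and quantized central measures on branching graphs, \emph{J. Funct. Anal.} {\bf 277} (2019), 2522--2557.

\bibitem{Sa2} R.~Sato, Inductive limits of compact quantum groups and their unitary representations, \emph{Lett. Math. Phys.} {\bf 111} (2021), 122.

\bibitem{Sa3} R.~Sato, Type classification of extremal quantized characters, \emph{Ergodic Theory Dynam. Systems} {\bf 41} (2021), 593--605.

\bibitem{SV} S.~Stratila and D.~Voiculescu, On a class of KMS states for the unitary group $\mathrm{U}(\infty)$, \emph{Math. Ann.} {\bf 235} (1978), 87--110.

\bibitem{Ue1} Y.~Ueda, Spherical representations of $C^*$-flows I, arXiv preprint (October 2020).

\bibitem{Ue2} Y.~Ueda, Spherical representations of $C^*$-flows II: representation system and quantum group setup, \emph{SIGMA} {\bf 18} (2022), 050.

\bibitem{Vo} D.~Voiculescu, Repr\'esentations factorielles de type II$_1$ de $\mathrm{U}(\infty)$, \emph{J. Math. Pures Appl.} {\bf 55} (1976), 1--20.

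\end{thebibliography}

\end{document}
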